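\documentclass{ws-ijmpcs}

\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}
\newcommand{\erf}{\mathop{\rm erf}\nolimits}
\newcommand{\erfc}{\mathop{\rm erfc}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}

\begin{document}

\title{EXOTIC QUARKONIUM CLUSTERS: \\ COLLAPSE OF THREE $X(3872)$ MESONS IN
NON-RELATIVISTIC EFFECTIVE THEORY}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
At leading order, the effective theory of the $X(3872)$ has one interaction parameter, the
$D^0\bar D^{*0}$ scattering length, and no other is needed for three charm mesons. I prove that
this universality fails for six. The energy of three $X(3872)$ mesons goes to $-\infty$ as the
range of the force goes to zero, and at infinite scattering length the Hamiltonian is negative on
an Efimov-like tower of states. This holds for every local short-range regulator, for any $D^*$ to
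$D$ mass ratio, and whatever the short-range potentials in the other channels. Collapse had
previously been found only for eight mesons, in a numerical calculation in which six were unbound.
\end{abstract}

\ccode{PACS numbers: 12.39.Hg, 14.40.Rt, 21.45.-v}

\section{Recent Developments}

The $X(3872)$\cite{Belle} has $J^{PC}=1^{++}$\cite{LHCbJ} and lies within about $0.2$~MeV of the
$D^0\bar D^{*0}$ threshold.\cite{LHCbM} There is therefore a large $S$-wave scattering length $a$
in the channel
\bea
|X\rangle=\frac{1}{\sqrt2}\left(|D^0\bar D^{*0}\rangle+|D^{*0}\bar D^0\rangle\right). \label{X}
\eea
The low-energy theory, XEFT,\cite{BK,XEFT} contains at leading order only a contact interaction in
this channel. Mehen\cite{Mehen} has reviewed its predictions, and those of the analogous theory of
the $Z_b(10610)$ and $Z_b(10650)$. The long-distance predictions are universal: they depend on the
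force between the mesons only through $a$.

Universality survives the addition of a third meson. Three identical resonant bosons
collapse\cite{Thomas} and show the Efimov effect,\cite{Efimov} but three neutral charm mesons do
not.\cite{BK} Canham, Hammer and Springer\cite{CHS} could thus predict $a_{D^0X}=-9.7\,a$ and
$a_{D^{*0}X}=-16.6\,a$ without a three-body force. Braaten and Hammer\cite{BH} found real scaling
dimensions, $3.101$ and $3.087$, for the three-meson operators. They interpreted neutral charm
mesons at $a=\infty$ in terms of a non-relativistic conformal field theory.

The closest work on larger clusters is that of Contessi, Kirscher and Pavon
Valderrama.\cite{CKV} They used a Gaussian potential with $a=\infty$ in the channel~(\ref{X}) and
found numerically that $2X$ and $3X$ are unbound, while $4X$ is bound and collapses. They obtained
a bound $3X$ only after making the $2^{++}$ $D^*\bar D^*$ channel resonant as well, in which case
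three mesons can already show the Efimov effect.\cite{PV} Their calculation keeps one internal
state of the mesons. For $3X$ this multiplies each pair potential by $2/3$, so no pair remains
resonant.

Here I let the internal state depend on the positions, and show that the resonance~(\ref{X}) alone
makes $3X$ collapse. The strategy is to find a negative direction of the hyperangular energy. This
criterion goes back to Efimov,\cite{Efimov,WC} and underlies the four- and five-body Efimov effects
of fermions with large mass ratios.\cite{CMP,BP} Trial functions have also been used to prove
instability of such fermions.\cite{CDFMT} What is new is the six-meson trial function and its
evaluation. All decimals in the proof are values of, or bounds on, the closed expressions that
accompany them.

\section{Three $X(3872)$ Mesons in Non-Relativistic Effective Theory}

\subsection{Hamiltonian and result}

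Consider three charm mesons at ${\bf r}_i$ and three anticharm mesons at ${\bf r}'_j$, with zero
total momentum. Three of the six are vector mesons, and energies are measured from
$3(m_D+m_{D^*})$. Let $\mu$ be the $D\bar D^*$ reduced mass, and use units with $4\mu=1$. For each
of the nine pairs $e=(ij)$ put ${\bf x}_e=({\bf r}_i-{\bf r}'_j)/\sqrt2$. The regulated Hamiltonian is
\bea
H=-\sum_{b=1}^6(1+\delta\,\kappa_b)\nabla_b^2+\sum_e V_R({\bf x}_e)\,\Pi_e+W_R\,,\qquad
V_R({\bf x})=\frac{g}{R^2}\,v(x/R)\,. \label{H}
\eea
Here $\delta=(m_{D^*}-m_D)/(m_{D^*}+m_D)$, $\kappa_b$ is $+1$ for a pseudoscalar and $-1$ for a
vector, and $\Pi_e$ projects the pair $e$ on the channel~(\ref{X}). The term $W_R$ is any sum of
pair potentials $R^{-2}w(x/R)$ acting in the two-meson channels orthogonal to~(\ref{X}). It may be
attractive, repulsive or zero. The shapes $v$ and $w$ are bounded and fall at least exponentially.
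The coupling $g$ is near a value at which $a$ diverges. Leading-order XEFT is the limit $R\to0$ at
fixed $a$.

\medskip\noindent
{\bf Result.} {\it There are constants $c,\epsilon>0$ and $\Lambda>1$, independent of $R$, such
that the following hold in the sector $J^{PC}=3^{++}$.

(i) If $|a|\ge R/\epsilon$, the lowest energy of $H$ is at most $-c/(\mu R^2)$.

(ii) If $a=\infty$, the min--max levels of $H$ obey $E_j\le-c\,\Lambda^{-2j}/(\mu R^2)$ for all
$j=0,1,2,\dots$.}
\medskip

Section~\ref{red} reduces both statements to the sign of one number $Q$, which does not depend on
$v$, $w$ or $\delta$. Sections~\ref{sing} and~\ref{smooth} show that $Q<-0.1$.

\subsection{Reduction to an angular integral}\label{red}

Give all vector mesons polarization $+1$. There are six ways $\sigma$ to pair the mesons with the
antimesons. Let $\chi_\sigma$ be the internal state in which each pair of $\sigma$ is in the
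state~(\ref{X}). Two pairings together form closed loops, and a loop of $2\ell$ links contributes
$2^{1-\ell}$ to their overlap. Hence
\bea
\chi_\sigma^\dagger\chi_{\sigma'}=1,\ \tfrac12,\ \tfrac14 \label{flav}
\eea
when $\sigma^{-1}\sigma'$ is the identity, one of the three transpositions, or one of the two
three-cycles. Each $\chi_\sigma$ is invariant under exchanging $D\leftrightarrow D^*$ on all six
mesons, which reverses every $\kappa_b$. So the term proportional to $\delta$ has zero expectation
value in any state with values in the span of the $\chi_\sigma$, and I drop it.

Define functions $P_m$ by
\bea
\sum_\sigma\chi_\sigma\prod_{e\in\sigma}\Big(1+\frac{t}{x_e}\Big)=\sum_{m=0}^3t^mP_m\,.
\eea
The relative coordinates form a vector in ${\bf R}^{15}$ whose length is the hyperradius $\rho$.
The three ${\bf x}_e$ of one pairing are orthogonal coordinates in this space. Thus $P_m$ is
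homogeneous of degree $-m$, and harmonic away from the planes ${\bf x}_e=0$. On the sphere $\rho=1$ take
\bea
\Phi=\sum_{m=1}^3c_mP_m-\sum_{n=0}^4h_n\,,\qquad
(c_1,c_2,c_3)=\Big(-\frac{10}3,\ \frac53,\ 1\Big), \label{Phi}
\eea
where $h_n$ is a hyperspherical harmonic of degree $2n$, chosen below. The trial function
$\Psi$ is obtained in three steps:
\begin{itemize}
\item Multiply each term of $\Phi$ by the power of $\rho$ that gives it degree $-13/2$.
\item Multiply by a smooth function $\eta(\ln\rho)$ of compact support.
\item Replace each $1/x_e$ by $k_R({\bf x}_e)$, the regular solution of $\nabla^2k_R=V_Rk_R$ that
behaves as $1/x-\sqrt2/a$ at large $x$.
\end{itemize}

Now let $R\to0$ and $1/a\to0$. Then $k_R\to1/x$ and $V_Rk_R\to-4\pi\delta^3({\bf x})$. On bounded
sets, $|k_R|+|{\bf x}\cdot\nabla k_R|$ is at most a constant times $1/x$. Consider the matrix
element of $H$ between two terms of $\Psi$. Say that a term contains $e$ if it has the factor
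$k_R({\bf x}_e)$. In that case its internal state is fixed by $\Pi_e$ and annihilated by the part
of $W_R$ acting on $e$. There are three kinds of contribution.

First, the kinetic energy combines with the potentials of the pairs contained in the ket. The
equation for $k_R$ cancels these potentials. The remaining factor of a singular term depends only
on $\rho$, so what is left is bounded by a constant times the product of the $1/x_e$. It converges
in $L^2$ to $-\nabla^2$ of the limiting term, evaluated away from the planes.

Second, a pair contained in the bra but not in the ket gives $-4\pi\delta^3({\bf x}_e)$.

Third, a pair contained in neither gives $O(R)$, because the volume integral of its potential is
$O(R)$. This includes every nonzero contribution of $W_R$.

In the last two cases the other factors cause no trouble. Adding one link to a partial pairing
never closes a loop. The other factors of the bra and of the ket are therefore square integrable
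at fixed separation of the pair, uniformly and continuously in that separation.

In fifteen dimensions, $-\nabla^2$ acts on $\rho^{-13/2}\eta(\tau)\,G$, with $\tau=\ln\rho$, as
$\rho^{-2}(-\partial_\tau^2+s_G^2)$. Here $s_G=s_m\equiv13/2-m$ for $G=P_m$, and $s_G=2n+13/2$ for
$G=h_n$. Up to a positive normalization, then,
\bea
\langle\Psi|H|\Psi\rangle&\to&\int d\tau\left[\eta'^2\,(\Phi,\Phi)+\eta^2\,Q(\Phi,\Phi)\right],
\label{lim}\\
Q(F,G)&=&s_G^2\,(F,G)-4\pi\sum_e\big(F^{\rm sing}_e,\ \delta^3({\bf x}_e)\,G_e^{\rm reg}\big)\,.
\label{Q}
\eea
In these formulas $(\cdot,\cdot)$ is the inner product on the sphere, $F_e^{\rm sing}$ is the
coefficient of $1/x_e$ in $F$, and $G_e^{\rm reg}$ is the sum of the terms of $G$ without $1/x_e$.
The form $Q$ is extended bilinearly. It is symmetric because $H$ is.

Suppose $Q\equiv Q(\Phi,\Phi)<0$. A slowly varying $\eta$ then makes~(\ref{lim}) negative. The norm
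of $\Psi$ also converges. So for some $\epsilon_1$, the energy of $\Psi$ is below a fixed negative
number whenever $R\le\epsilon_1$ and $1/|a|\le\epsilon_1$. Rescaling lengths so that
$R=\epsilon_1$ gives (i), with $\epsilon=\epsilon_1^2$. At $a=\infty$ we may also dilate the
support by any factor $\Lambda^j$. For large $\Lambda$ these supports are disjoint, and since $H$
is local it does not connect them. This gives (ii).

It remains to choose $h_n$ and compute $Q$. Let $S=\sum_mc_ms_m^2P_m$, and let $S_n$ be its
harmonic component of degree $2n$. A harmonic has no singular part, so $Q(h_n,P_m)=s_m^2(h_n,P_m)$.
The best choice is $h_n=S_n/(2n+13/2)^2$, for which
\bea
Q=\sum_{m,n=1}^3c_mc_nQ_{mn}-\sum_{n=0}^4G_n\,,\qquad
G_n=\frac{(S_n,S_n)}{(2n+13/2)^2}\,, \label{split}
\eea
where $Q_{mn}=Q(P_m,P_n)$. With this choice $\Psi$ is Bose symmetric, rotationally invariant in
the positions, and even under $P$ and $C$. It therefore has $J^{PC}=3^{++}$.

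\subsection{The singular terms}\label{sing}

Let $\langle\cdots\rangle$ be the average over independent positions with density
$\pi^{-3/2}e^{-r^2}$. For an integrand of degree $-k$, I normalize the integral over the sphere by
\bea
(F,G)=\frac{\langle F^\dagger G\rangle}{6\,\Gamma\big(\frac{15-k}2\big)}\,. \label{norm}
\eea
On the one-particle space with this Gaussian measure, introduce three operators:
\begin{itemize}
\item $J=|1\rangle\langle1|$, the projector on constants;
\item $K$, the positive operator with kernel $\sqrt2/|{\bf r}-{\bf r}'|$;
\item $d$, multiplication by $8\sqrt{2/\pi}\,e^{-r^2}$.
\end{itemize}
They represent a link carrying $1$, $1/x_e$ and $4\pi\delta^3({\bf x}_e)$, respectively. A loop of
$2\ell$ links gives
\bea
A_\ell&=&\Tr\big[(J+tK)(J+t'K)\big]^\ell\,,\nn\\
B_\ell&=&\ell\,t\,\Tr\Big\{d\,(J+t'K)\big[(J+tK)(J+t'K)\big]^{\ell-1}\Big\}\qquad(\ell=2,3)\nn
\eea
without and with a contact link. For $\ell=1$ only the regular term of the ket is kept, so
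$B_1=t\langle1|d|1\rangle$. Using the weights~(\ref{flav}), define
\bea
\sum Z_{mn}t^mt'^n&=&A_1^3+\tfrac32A_1A_2+\tfrac12A_3\,,\nn\\
\sum Y_{mn}t^mt'^n&=&3B_1A_1^2+\tfrac32(B_1A_2+A_1B_2)+\tfrac12B_3\,.\nn
\eea
The contact term has degree $-(m+n+2)$, so Eqs.~(\ref{Q}) and~(\ref{norm}) give
\bea
Q_{mn}=\frac{s_n^2Z_{mn}-\frac12(13-m-n)Y_{mn}}{\Gamma\big(\frac{15-m-n}{2}\big)}\,. \label{Qmn}
\eea

The traces break up into chains and rings,
\bea
p_n=\langle1|K^n|1\rangle,\quad d_{mn}=\langle1|K^md\,K^n|1\rangle,\quad
\tau_n=\Tr K^n,\quad \omega_n=\Tr dK^n .\nn
\eea
Write $p=p_1=2/\sqrt\pi$. With $\tau_2=\langle x^{-2}\rangle=2$, and with the values $p_2=4/3$,
$d_{00}=2p$ and $\omega_3=16/3$ derived below, the expansion gives
\bea
Z_{11}&=&21+\tfrac{27}2p^2,\qquad Y_{11}=27p^2+9d_{01},\nn\\
Z_{12}&=&30p+\tfrac92p^3+\tfrac92p_3,\qquad Y_{12}=9p^3+\tfrac92d_{11}+9p\,d_{01},\nn\\
Z_{13}&=&9p^2+\tfrac92p\,p_3,\qquad Y_{13}=\tfrac92p\,d_{11},\nn\\
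Z_{22}&=&\tfrac{92}3+12p^2+6p\,p_3+\tfrac32\tau_4+3p_4,\nn\\
Y_{22}&=&16+24p^2+6p\,p_3+16d_{01}+3p\,d_{11}+6p\,d_{02}+3d_{12}+3d_{03},\nn\\
Z_{23}&=&12p+\tfrac32p\,\tau_4+6p_3+\tfrac32p_5,\qquad Y_{23}=16p+6d_{11}+3d_{13},\nn\\
Z_{33}&=&8+3\tau_4+\tfrac12\tau_6,\qquad Y_{33}=32+\tfrac32\omega_5\,. \label{ZY}
\eea

The chains involve only radial functions. Put $u_n=rK^n1$. Then
\bea
u_{n+1}(r)=4\sqrt{2/\pi}\int_0^\infty\min(r,r')\,e^{-r'^2}u_n(r')\,dr', \label{rad}
\eea
so that $u_0=r$, $u_1=\sqrt2\,\erf r$, and
\bea
u_2=2r(1-\erf^2r)-2p\,e^{-r^2}\erf r+\sqrt2\,p\,\erf(\sqrt2r)\,.\nn
\eea
In terms of these functions,
\bea
p_{m+n}=\frac4{\sqrt\pi}\int_0^\infty u_mu_ne^{-r^2}dr\,,\qquad
d_{mn}=\frac{32\sqrt2}{\pi}\int_0^\infty u_mu_ne^{-2r^2}dr\,.\nn
\eea
Integration by parts reduces the cases we need to
\bea
\int_0^\infty\erf(\alpha r)\erf(\beta r)\,e^{-\gamma r^2}dr
=\frac1{\sqrt{\pi\gamma}}\arcsin\frac{\alpha\beta}{\sqrt{(\gamma+\alpha^2)(\gamma+\beta^2)}}\,.
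\label{erf}
\eea
With $\theta=\arcsin\frac13$, one finds $p_2=4/3$, $d_{00}=2p$, and
\bea
p_3&=&p^3(\pi-6\theta)=1.584061,\qquad d_{01}=\frac{16}{\sqrt3\,\pi}=2.940421,\nn\\
d_{11}&=&8p^3\theta=3.905941,\qquad d_{02}=p^3(\pi-2\theta)=3.537031,\nn\\
d_{12}&=&\frac{128}\pi\left[\frac1{4\sqrt3}-\frac{7\arcsin\frac14}{2\sqrt3\,\pi}
+\frac1\pi\arcsin\frac1{\sqrt6}\right]=4.712802\,.\nn
\eea
As a check, the symmetry $Q_{12}=Q_{21}$ requires $2d_{02}-d_{11}=2p_3$, which these values satisfy.

For a ring of four links there are orthonormal Jacobi vectors ${\bf y},{\bf z},{\bf z}'$ in which
the four distances are $|{\bf y}\pm{\bf z}|$ and $|{\bf y}\pm{\bf z}'|$. In prolate spheroidal
coordinates,
\bea
I(y)=\int\frac{2\,e^{-z^2}\,d^3z}{|{\bf y}-{\bf z}|\,|{\bf y}+{\bf z}|}
=\frac{2\pi^2}{y}\,e^{y^2}\erf y\,\erfc y\,.\nn
\eea
We have $\tau_4=\pi^{-9/2}\int d^3y\,e^{-y^2}I^2$. For $\omega_3$, one factor $I$ is replaced by
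$8\pi e^{-y^2}/y$, which gives $\omega_3=16/3$. For $\tau_4$, use Eq.~(\ref{erf}) and the identity
$\erfc^2y=\frac4\pi\int_0^{\pi/4}e^{-y^2/\sin^2\phi}d\phi$. The result is
\bea
\tau_4=\frac{32}\pi\int_0^{1/2}\frac{\arcsin x}{1-x}\,dx
=\frac{64}\pi\left[{\rm Cl}_2\big(\tfrac\pi3\big)-{\rm Cl}_2\big(\tfrac\pi2\big)\right]=2.016323\,,\nn
\eea
where ${\rm Cl}_2$ is the Clausen function.

Six constants remain. They enter only $Q_{22}$, $Q_{23}$ and $Q_{33}$, whose weights in
Eq.~(\ref{split}) are positive. So we need upper bounds on $p_4,p_5,\tau_6$ and lower bounds on
$d_{03},d_{13},\omega_5$.

Let $\lambda_0$ be the largest eigenvalue of $K$. Its eigenfunction $\varphi$ is positive and
radial, and $\lambda_0\ge p_3/p_2>1.188$. The squared Hilbert--Schmidt norm of the radial
operator~(\ref{rad}) is $4-8/\pi$. Every other radial eigenvalue is therefore below
$\bar\lambda=0.21$. Following Temple,\cite{Temple} we have
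$\langle1|K(K-\lambda_0)(K-\bar\lambda)|1\rangle\ge0$, which gives
\bea
\lambda_0\le\frac{p_3-\bar\lambda p_2}{p_2-\bar\lambda p_1}<1.1895\,.\nn
\eea
It follows that
\bea
&&p_4\le\lambda_0p_3<1.8843,\qquad p_5\le\lambda_0^2p_3<2.2414,\nn\\
&&\tau_6\le\lambda_0^6+(\tau_4-\lambda_0^4)^{3/2}<2.837\,. \label{up}
\eea

For the lower bounds, note that $u_{n+1}/u_n$ decreases with $r$. This is true for $n=0$. If it is
true for $n-1$, it is true for $n$, because by Eq.~(\ref{rad}) the Wronskian
$u_{n+1}'u_n-u_{n+1}u_n'$ is a positive multiple of
\bea
\int_0^rdr_1\int_r^\infty dr_2\;r_1\,e^{-r_1^2-r_2^2}
\big[u_n(r_2)u_{n-1}(r_1)-u_n(r_1)u_{n-1}(r_2)\big]\le0\,.\nn
\eea
Now $d_{mn}/p_{m+n}$ is the average of the decreasing function $d$ with weight $u_mu_ne^{-r^2}$.
Two decreasing functions are positively correlated, so this average increases with $m$ and with
$n$. Its limit as $m,n\to\infty$ is $\langle\varphi|d|\varphi\rangle$. The Schwarz inequality also
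gives $p_4/p_3\ge p_3/p_2$ and $d_{22}\ge d_{12}^2/d_{11}$. Hence
\bea
&&d_{03}\ge d_{02}\,p_3/p_2>4.202,\qquad d_{13}\ge d_{12}\,p_3/p_2>5.599,\nn\\
&&\omega_5\ge\lambda_0^5\,\langle\varphi|d|\varphi\rangle\ge\lambda_0^5\,\frac{d_{22}}{p_4}
\ge\frac{\lambda_0^4\,d_{12}^2}{d_{11}\,p_3}>7.15\,. \label{low}
\eea

Inserting Eqs.~(\ref{ZY}), (\ref{up}) and~(\ref{low}) in Eq.~(\ref{Qmn}) gives
\bea
&&Q_{11}=2.850380,\qquad Q_{12}=5.490966,\qquad Q_{13}=2.859167,\nn\\
&&Q_{22}<10.81709,\qquad Q_{23}<5.50607,\qquad Q_{33}<3.43363,\nn
\eea
and therefore
\bea
\sum_{m,n}c_mc_nQ_{mn}<3.434\,. \label{first}
\eea

\subsection{The harmonic terms}\label{smooth}

The $G_n$ can be computed exactly with the Bargmann transform,\cite{Bargmann}
$\tilde f(z)=\langle f(X+z/\sqrt2)\rangle$, where $X,z\in{\bf R}^{15}$. It turns
$\langle fg\rangle$ into the product $[\tilde f,\tilde g]=\tilde f(\partial)\,\tilde g|_{z=0}$. It
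maps a harmonic polynomial $h$ of degree $2n$ to $2^{-n}h$. Apply Eq.~(\ref{norm}) to $(h,f)$ and
to $(h,h)$, with $f$ homogeneous of degree $-m$. This shows that the degree-$2n$ harmonic component
of $f$ on the sphere is
\bea
f_n=\frac{2^n\,\Gamma(2n+\frac{15}2)}{\Gamma\big(n+\frac{15-m}2\big)}\ \tilde f_{2n}^{\,\rm harm}\,,
\label{proj}
\eea
where $\tilde f_{2n}^{\,\rm harm}$ is the harmonic part of the degree-$2n$ Taylor term of $\tilde f$.

The transform of $1/x_e$ is $p\sum_j(-y_e)^j/[j!\,(2j+1)]$, with $y_e={\bf z}_e^2/2$. Let
$\nu=(\nu_1,\nu_2,\nu_3)$ be a multi-index for the three pairs of a pairing, and let $\zeta$ be the
number of its entries that vanish. By Eq.~(\ref{proj}), $S_n$ is proportional to the harmonic part of
\bea
F=\sum_\sigma\chi_\sigma\sum_{|\nu|=n}F_\nu\,\frac{y^\nu}{\nu!}\,,\qquad
F_\nu=\frac{1+\zeta\,b_2+\frac12\zeta(\zeta-1)\,b_1}{\prod_i(2\nu_i+1)}\,,\nn
\eea
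where
\bea
b_2=\frac53\cdot\frac{81}{49}\,\frac{\Gamma(n+6)}{p\,\Gamma(n+\frac{13}2)}\,,\qquad
b_1=-\frac{10}3\cdot\frac{121}{49}\,\frac1{p^2(n+6)}\,.\nn
\eea
Restoring the constants gives
\bea
G_n=C_n{\cal H}_n\,,\qquad
C_n=\frac{(49/4)^2\,p^6\,\Gamma(2n+\frac{15}2)}{(2n+\frac{13}2)^2\,\Gamma(n+6)^2}\,,\qquad
{\cal H}_n=\tfrac16\,[F^{\rm harm},F^{\rm harm}]\,.\nn
\eea

The norm $N_n[F]=\frac16[F,F]$ follows from a Gaussian integral. For two pairings,
\bea
\big[e^{\sum q_iy_i},\,e^{\sum q'_jy'_j}\big]=\det(1-qMq'M^T)^{-3/2},\nn
\eea
where $q$ and $q'$ are diagonal matrices and $M_{ij}$ is the cosine between the directions of the
pairs $i$ and $j$. This cosine is $1$, $\frac12$ or $0$ when the pairs share two, one or no mesons.
After relabeling the $q'_j$, the determinants for the three cases in Eq.~(\ref{flav}) are
\bea
&&\textstyle\prod_i(1-q_iq'_i)\,,\qquad
(1-q_1q'_1)\big[1-\frac14(q_2+q_3)(q'_2+q'_3)\big]\,,\nn\\
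&&\textstyle1-\frac14\sum_{i\ne j}q_iq'_j+\frac1{16}\big[e_2(q)e_2(q')-e_3(q)e_3(q')\big]\,,\nn
\eea
where $e_2$ and $e_3$ are elementary symmetric polynomials. Expand their $-\frac32$ powers, and add
them with weights $1,\frac32,\frac12$. Labeling $F_\nu$ by the nonzero entries of $\nu$, this gives
\bea
N_0&=&3F_0^2,\qquad N_1=\tfrac{81}8F_1^2,\nn\\
2^{7}N_2&=&1215F_2^2+270F_2F_{11}+1467F_{11}^2,\nn\\
2^{10}N_3&=&10395F_3^2+1890F_3F_{21}+25425F_{21}^2+2700F_{21}F_{111}+4614F_{111}^2,\nn\\
2^{15}N_4&=&365715F_4^2+22680F_4F_{31}+17010F_4F_{22}+859320F_{31}^2+57960F_{31}F_{22}\nn\\
&&{}+75600F_{31}F_{211}+407835F_{22}^2+100800F_{22}F_{211}+561240F_{211}^2\,.\nn
\eea

To remove the traces, let $L=\nabla_z^2/2$, whose adjoint is multiplication by $z^2/2$. It acts as
$(LF)_\nu=\sum_i(\nu_i+\frac32)F_{\nu+\hat\imath}$, where $\hat\imath$ raises the $i$th entry by one.
The standard formula for the harmonic projection in fifteen dimensions gives
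\bea
{\cal H}_n=\sum_{j=0}^n\frac{(-1)^j\,N_{n-j}[L^jF]}{j!\,\prod_{i=1}^j(2n+\frac{13}2-i)}\,.\nn
\eea
In terms of $\alpha=1+2b_2+b_1$ and $\beta=1+b_2$, evaluated at the same $n$,
\bea
{\cal H}_0&=&3(1+3b_2+3b_1)^2,\qquad {\cal H}_1=0.225\,\alpha^2,\nn\\
{\cal H}_2&=&0.2072804\,\alpha^2-0.1830012\,\alpha\beta+0.0648677\,\beta^2,\nn\\
{\cal H}_3&=&0.0525361\,\alpha^2-0.0539526\,\alpha\beta+0.0288462\,\beta^2\nn\\
&&{}+0.0086962\,\alpha-0.0158893\,\beta+0.0040244,\nn\\
{\cal H}_4&=&0.0216651\,\alpha^2-0.0244122\,\alpha\beta+0.0109652\,\beta^2\nn\\
&&{}+0.0023398\,\alpha-0.0038010\,\beta+0.0008185\,.\nn
\eea
The resulting values are
\begin{center}
\begin{tabular}{cccccc}
\hline
$n$ & $b_2$ & $b_1$ & ${\cal H}_n$ & $C_n$ & $G_n$\\
\hline
0 & 1.017758 & $-1.077474$ & 2.02140 & 0.95268 & 1.9257\\
1 & 0.939469 & $-0.923549$ & 0.86030 & 0.98654 & 0.8487\\
2 & 0.876837 & $-0.808105$ & 0.34487 & 1.31610 & 0.4539\\
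3 & 0.825259 & $-0.718316$ & 0.09379 & 2.08581 & 0.1956\\
4 & 0.781824 & $-0.646484$ & 0.02958 & 3.74607 & 0.1108\\
\hline
\end{tabular}
\end{center}
Their sum is $\sum_nG_n>3.534$. Together with Eqs.~(\ref{split}) and~(\ref{first}), this gives
\bea
Q<3.434-3.534=-0.1\,,
\eea
which completes the proof.

\section{Conclusions}

Leading-order XEFT, with only its two-body contact interaction, has no ground state for three
$X(3872)$ mesons. The trial function is supported at hyperradii much larger than $R$, so the
instability belongs to the zero-range theory and not to a particular regulator. No choice of the
potentials $v$ and $w$ removes it. A many-body force involving at most six mesons, or some other
short-distance scale, must enter at leading order. The conformal description of Ref.~\cite{BH} is
unaffected for three mesons, but cannot extend to six.

The result applies to the Gaussian Hamiltonian of Ref.~\cite{CKV} before it is restricted to one
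internal state. The conclusion there that binding begins with eight mesons is therefore due to that
restriction. At $a=\infty$, either a cluster of at most five mesons is bound, or the continuum
starts at zero and (ii) gives infinitely many $3^{++}$ hexamers. The proof used only the two-state
structure of Eq.~(\ref{X}). It also covers a resonant $B\bar B^*$ channel such as that of the
$Z_b(10610)$, in the idealization where widths and Coulomb forces are neglected.

I have not proved that four and five mesons are stable, so six is an upper bound on the number at
which collapse begins. I have also not computed $c$ or $\epsilon$. In nature $a/R$ is finite, and
the charged channels and the $D^{*0}$ width limit the scaling region, so the result is not a
prediction for the mass of a physical hexamer. That would require a coupled-channel calculation at
finite range, for which Eq.~(\ref{Phi}) shows which correlations must be kept.

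\end{document}
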